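\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\bA{\mathbf A}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\def\p{\partial}
\def\inn{{\rm in}}
\def\out{{\rm out}}
\def\lin{{\rm lin}}
\def\Op{\operatorname{Op}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[The Heisenberg--Euler effective action]{The Heisenberg--Euler effective action of the Klein--Gordon field in time-dependent electromagnetic backgrounds}
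\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a charged scalar quantum field coupled to an arbitrary smooth, compactly supported electromagnetic potential on Minkowski space. We construct the renormalized effective action from the Feynman inverse of the Klein--Gordon operator and show that its imaginary part gives the vacuum persistence probability. We then prove that, in the limit of slow variation, it converges to the space-time integral of the Heisenberg--Euler--Weisskopf Lagrangian, whatever the strength and shape of the field. Convergence holds when the squared mass has a negative imaginary part, however small, and for real mass after averaging over a shrinking interval. At a fixed real mass it holds to all orders of the weak field expansion.
\end{abstract}
\maketitle

\section{Introduction \& summary}

\subsection{Introduction}
A scalar field of mass $m$ and unit charge in an external potential $\bA=(V,A)$ obeys the equation
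\[
(P+m^2)u=0,\qquad P=(\p_t+iV)^2+(-i\nabla_y-A)^2\quad\text{on }\R_t\times\R^3_y .
\]
When $E=-\nabla V-\p_tA$ and $B=\operatorname{curl}A$ are constant, the response of the quantum vacuum is known in closed form. It was computed by Heisenberg and Euler \cite{HE} for spin $\frac12$ and by Weisskopf \cite{We} for spin $0$, and derived again by Schwinger \cite{Sch}. Define $\cE,\cB\geq0$ by $\cE^2-\cB^2=|E|^2-|B|^2$ and $\cE\cB=|E\cdot B|$. With $z=m^2$, the scalar effective Lagrangian is
\begin{equation}\label{eq:L}
\begin{gathered}
L(E,B;z)=\frac1{16\pi^2}\int_0^{e^{i\pi/4}\infty}e^{-\tau z}\Big(J(\tau)-1-\frac{\tau^2}6(\cE^2-\cB^2)\Big)\frac{d\tau}{\tau^3},\\
J(\tau)=\frac{\tau\cE}{\sin\tau\cE}\,\frac{\tau\cB}{\sinh\tau\cB}.
\end{gathered}
\end{equation}
Its weak field expansion starts with $\big(7(|E|^2-|B|^2)^2+4(E\cdot B)^2\big)/(5760\pi^2m^4)$, the term responsible for the scattering of light by light. Its imaginary part gives the decay rate of the vacuum,
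\[
2\Im L=\frac{\cE\cB}{8\pi^2}\sum_{n\geq1}\frac{(-1)^{n+1}\,e^{-n\pi m^2/\cE}}{n\sinh(n\pi\cB/\cE)} .
\]

In applications the field is never constant. One writes the vacuum-to-vacuum amplitude as $e^{i\Gamma}$, where formally $\Gamma=i\Tr\log(P+m^2-i0)$, and for slowly varying fields one uses the approximation
\begin{equation}\label{eq:local}
\Gamma\approx\int_{\R^4}L(E(x),B(x);m^2)\,dx,
\end{equation}
see the review \cite{Du}. The problem is to justify \eqref{eq:local}.

The closest rigorous result is due to Gravejat, Lewin and S\'er\'e \cite{GLS}. They treat the Dirac field in a \emph{static, purely magnetic} background, with a fixed Pauli--Villars regularization, and they ask whether the renormalized Lagrangian can be reached directly. A static scalar background is treated by Lampart and Lewin \cite{LL}. In both works the object studied is a ground state energy, so the problem is elliptic. We know of no earlier derivation of \eqref{eq:local} for general electric or time-dependent fields.

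For such fields the problem is hyperbolic, and it is not clear that the answer should be local. The particles created by the field travel over macroscopic distances, may be brought to rest again, and then take part in further creation or annihilation. For one solution of the Dirac equation, a single such transition was analysed by Fermanian Kammerer \cite{FK}. Numerical work shows that repeated transitions spoil local approximations to the particle spectrum \cite{AlPS}.

Our aim is to prove \eqref{eq:local}, real and imaginary parts together, for the Klein--Gordon field in an \emph{arbitrary} slowly varying background and with no regulator left. We start from an idea of G\'erard and Wrochna \cite{GW1}. Extending work of B\"ar and Strohmaier \cite{BS}, they define the Feynman inverse by frequency conditions in the far past and future, and they analyse it by factorizing the Klein--Gordon operator up to a remainder which is both smoothing and decaying. They use compactness of this remainder to obtain an index. We use its trace norm to control a determinant.

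\subsection{Main results}
Let $\bA\in C_{\rm c}^\infty(\R^4;\R^4)$. We let the squared mass range over
\[
\cQ=\{z\in\mathbb C:\ \Re z>0,\ \Im z\leq0\}
\]
and set $\omega=(-\Delta+z)^{1/2}$, with $\Re\omega>0$. For $f\in C_{\rm c}^\infty(\R^4)$, the \emph{Feynman inverse} $G_zf$ is the unique solution $u\in C^\infty(\R;H^\infty(\R^3))$ of
\begin{equation}\label{eq:bc}
(P+z)u=f,\qquad \p_tu=\mp i\omega u\ \text{ for }\pm t\gg0,
\end{equation}
see Subsect.~\ref{ss:exact}. We write $G_z(t,s)$ for its operator-valued time kernel and $G^0_z$ for the Feynman inverse when $\bA=0$. Differentiating $i\Tr\log(P+z)$ formally three times and subtracting the free value leads to
\begin{equation}\label{eq:Theta}
\Theta(z)=i\int_\R\Tr_{L^2(\R^3)}\p_z^2\big(G_z(t,t)-G_z^0(t,t)\big)\,dt,\qquad \Im z<0 .
\end{equation}

\begin{definition}\label{def:G}
The \emph{renormalized effective action} is the function $\Gamma$, holomorphic near $\cQ$, such that
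\[
\Gamma'''(z)=\Theta(z)+\frac1{48\pi^2z^3}\int_{\R^4}(|E|^2-|B|^2)\,dx,\qquad \lim_{\cQ\ni z\to\infty}\Gamma(z)=0 .
\]
\end{definition}

This is the usual on-shell charge renormalization: a multiple of the Maxwell action is subtracted, so that an infinitely heavy field has no effect. There is clearly at most one such function.

For $z=m^2>0$, the solution which equals $e^{i\omega t}(2\omega)^{-1/2}f$ for $t\ll0$ equals $(2\omega)^{-1/2}(e^{i\omega t}\alpha f+e^{-i\omega t}\beta f)$ for $t\gg0$. This defines the Bogoliubov coefficients $\alpha,\beta$. The \emph{vacuum persistence probability} of the charged field is (see \cite{Ru})
\[
p_0(m^2)=\det(1+\beta^*\beta)^{-1}=\det(\alpha^*\alpha)^{-1}.
\]

\begin{theorem}\label{thm:1}
Let $\bA\in C_{\rm c}^\infty(\R^4;\R^4)$. Then the trace and the integral in \eqref{eq:Theta} exist, the renormalized effective action exists, and $|e^{i\Gamma(m^2)}|^2=p_0(m^2)$ for all $m>0$.
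\end{theorem}

As in \cite{GLS}, slow variation means that the potential is
\[
\bA_\eps(x)=\eps^{-1}\bA(\eps x),\qquad 0<\eps\leq1,
\]
so that the fields are $E(\eps x)$ and $B(\eps x)$. Let $\Gamma_\eps$ be the corresponding effective action and let
\[
S(z)=\int_{\R^4}L(E(x),B(x);z)\,dx .
\]

\begin{theorem}\label{thm:2}
Let $\bA\in C_{\rm c}^\infty(\R^4;\R^4)$.
\begin{enumerate}
\item For every compact set $\mathcal K\subset\cQ$ there are $C,c>0$ such that
\[
|\eps^4\Gamma_\eps(z)-S(z)|\leq C\eps^{c|\Im z|},\qquad z\in\mathcal K,\ 0<\eps\leq1 .
\]
\item Uniformly for intervals $I$ contained in a compact subset of $(0,\infty)$,
\[
\int_I\big(\eps^4\Gamma_\eps(z)-S(z)\big)dz=O\big(1/|\log\eps|\big)\quad\text{as }\eps\to0.
\]
\item For every $N$ there is $C_N$ such that
\[
|\eps^4\Gamma_\eps(m^2)-S(m^2)|\leq C_N(\eps m^{-1}+m^{-N}),\qquad m\geq1,\ 0<\eps\leq1 .
\]
\end{enumerate}
\end{theorem}

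By (1), $\lim_{\eta\downarrow0}\lim_{\eps\to0}\eps^4\Gamma_\eps(m^2-i\eta)=S(m^2)$ for every $m>0$, which is \eqref{eq:local} with Feynman's prescription. By (2), the mean of $\eps^4\Gamma_\eps$ over real intervals $I_\eps$ shrinking to $m^2$ tends to $S(m^2)$ whenever $|I_\eps||\log\eps|\to\infty$. In particular, the mean of $-\eps^4\log p_0$ tends to $\int2\Im L\,dx$. The field need not be small, and nothing is assumed about the classical trajectories.

Two limitations should be stated. At a single real mass we do not prove convergence beyond the accuracy given in (3). Heuristically, large families of closed classical trajectories would contribute terms oscillating like $e^{icm^2\log\eps}$, so we do not expect the averaging in (2) to be removable for all fields. Also, the proof uses the indefinite charge of the Klein--Gordon equation, and it does not cover the Dirac field.

\subsection{Outline of proofs}
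Write $\nabla_t=\p_t+iV$. Following \cite{Ju,GW1}, we construct a factorization
\[
P+z=(\nabla_t-ib)(\nabla_t+ib)-r .
\]
We do this in a calculus adapted to the kinetic momentum, so that $r(t)$ has trace norm $O(\eps^{-3})$ although the potential has size $\eps^{-1}$. The solutions satisfying the past condition in \eqref{eq:bc} obey an exact first order equation $\nabla_tu=ib_\inn(t)u$, and we show that
\[
\Theta=-\int\Tr\p_z^3(b-\omega)\,dt+\p_z^3\int\Tr\big(r(b_\inn+b)^{-1}\big)dt .
\]
This is an operator version of the Gel'fand--Yaglom formula \cite{GY}. Its proof imitates the computation of Johnson and Moser \cite{JM} with Weyl functions of one-dimensional Schr\"odinger operators.

The first term is local. All the memory of the past is in $b_\inn$, over which we have little control at real mass. However, charge conservation gives $\Re b_\inn\geq0$, a sign also used in \cite{Va,GW2,DS} to invert the Klein--Gordon operator. Hence $(b_\inn+b)^{-1}$ is bounded uniformly in $\eps$, and $\eps^4\Gamma_\eps$ is a bounded family of holomorphic functions \emph{up to the real axis}.

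It then suffices to find the limit when $-\Im z$ is large. There the evolution is strongly damped, and we compare $G_z$ with the resolvent in a constant field. On-diagonal kernels of powers of a Lorentzian resolvent were studied earlier, for a fixed metric, by Dang and Wrochna \cite{DW}. The two-constants theorem carries our estimate back to the real axis.

\subsection{Plan of the paper}
Sect.~\ref{sec2} contains the calculus and the approximate factorization. In Sect.~\ref{sec3} we fix $\eps$, construct the Feynman inverse and prove the trace formulas. In Sect.~\ref{sec4} we obtain the uniform estimates and prove Thms.~\ref{thm:1} and~\ref{thm:2}. Two lemmas are proved in Appendix~\ref{app}.

\section{Klein--Gordon operator in a slowly varying field}\label{sec2}

\subsection{Notation}
We write $x=(t,y)$. Fix $T_0\geq1$ such that $\bA$ is supported in $\{|x|<T_0\}$, and set $T=T_0/\eps$. From now on $V,A$ are the components of $\bA_\eps$. Their derivatives of order at least one are bounded uniformly in $\eps$. We have
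\[
P=\nabla_t^2+a(t),\qquad a(t)=(-i\nabla_y-A)^2 .
\]
Scalar products are antilinear in the first argument. For operators $X(t,z)$ on $L^2(\R^3)$ we set
\[
\nabla_tX=\p_tX+i[V,X],\qquad X'=\p_zX,\qquad X^\sharp(z)=X(\bar z)^* .
\]

\subsection{Pseudodifferential calculus in the kinetic momentum}
Fix $z_0>0$ and consider $z$ with $\Re z>0$ and $|z|\geq z_0$. Set
\[
p=\xi-A(t,y),\qquad\lambda=(|p|^2+|z|)^{1/2}.
\]
The function $\lambda$ is Lipschitz in $(y,\xi)$, uniformly in $(\eps,t,z)$. Hence the metric $dy^2+z_0\lambda^{-2}d\xi^2$ is admissible for the Weyl--H\"ormander calculus, with uniform structure constants. The same is true of the weights $M$ which are products of powers of $\lambda$, $\jb{\eps y}$ and $\jb{y-y_0}$.

We write $f\in S(M)$ if $|\p_{t,y}^\gamma\p_\xi^{\gamma'}f|\leq C_{\gamma\gamma'}M\lambda^{-|\gamma'|}$, \emph{uniformly in the parameters}. We set
\[
\Sigma^\mu=S(\lambda^\mu),\qquad\Sigma_0^\mu=\textstyle\bigcap_kS(\lambda^\mu\jb{\eps y}^{-k}).
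\]
Let $\Op$ be the Weyl quantization, $\#$ the composition of symbols, and $H(M)$ the Sobolev space with weight $M$ and norm $\|\cdot\|_M$. We use the following standard facts, see \cite[Sects.~18.5--18.6]{Ho} and \cite{BC}. All constants in them are uniform.

\begin{itemize}
\item[(P1)] If $f_j\in S(M_j)$, the remainder $R_k(f_1,f_2)$ after $k$ terms of the Moyal expansion of $f_1\#f_2$ is in $S(M_1M_2\lambda^{-k})$.
\item[(P2)] $\Op S(M_1)$ maps $H(M)$ to $H(M/M_1)$. Moreover $H(1)=L^2$ and $H(M)^*=H(1/M)$.
\item[(P3)] If $M$ is integrable and $f\in S(M)$, then $\Op f$ has trace norm at most $C\int M\,dyd\xi$, and its trace is $(2\pi)^{-3}\int f\,dyd\xi$.
\end{itemize}
They have two consequences.
\begin{itemize}
\item[(P4)] If $f\in S(M^2)$ and $f\geq cM^2$, then $(u|\Op(f)u)\geq c'\|u\|_M^2$ for large $|z|$, with $c'>0$.
\item[(P5)] If $\chi\in C_{\rm c}^\infty(\R^3)$, then
\[
\|\chi(\cdot-y_0)e^{-iA(t,y_0)\cdot y}u\|_{H^2}\leq C\jb{\eps y_0}^{-k}\|u\|_{\lambda^2\jb{\eps y}^k}.
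\]
\end{itemize}
For (P4), apply (P1) to $f^{1/2}\#f^{1/2}$ and $f^{-1/2}\#f^{1/2}$, and use $\lambda^{-1}\leq|z|^{-1/2}$. For (P5), apply (P2) to the differential operators $(-i\nabla-A(t,y_0))^\gamma\chi(\cdot-y_0)$, $|\gamma|\leq2$.

The next lemma provides the spatial decay of remainders. It is proved in Subsect.~\ref{app1}.

\begin{lemma}\label{lem:decay}
Let $k\geq1$.
\begin{enumerate}
\item If $f_j\in\Sigma^{\mu_j}$ are functions of $(p,z)$ alone, then $R_k(f_1,f_2)\in\Sigma_0^{\mu_1+\mu_2-k}$.
\item If $f\in S(\lambda^\mu\jb{\eps y}^l)$, then $R_k(V,f)-R_k(f,V)\in\Sigma_0^{\mu-k}$.
\end{enumerate}
\end{lemma}

\subsection{Approximate factorization}
We assign to a monomial $\prod_l\p^{\gamma_l}\bA_\eps$, with all $|\gamma_l|\geq1$, the \emph{weight} $\sum_l(|\gamma_l|+1)$. We assign to $p^\gamma(|p|^2+z)^{n/2}$, $n\in\mathbb Z$, the \emph{degree} $|\gamma|+n$. A symbol has \emph{type} $(j,\mu)$ if it is a finite linear combination, with universal coefficients, of products of a monomial of weight $j$ and such a function of degree $\mu$. It then belongs to $\Sigma^\mu$, and to $\Sigma_0^\mu$ if $j>0$. There is no monomial of weight $1$. Each $z$-derivative lowers by two the order of these symbols and of their compositions.

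\begin{proposition}\label{prop:fact}
There are symbols $\sigma_j$ of type $(j,1-j)$, with $\sigma_0=(|p|^2+z)^{1/2}$, such that for every $N\in\mathbb N$ the operator $b=\Op(\sigma_0+\dots+\sigma_{N+1})$ satisfies
\begin{equation}\label{eq:r}
r:=i\nabla_tb+b^2-a-z\in\Op\Sigma_0^{-N}.
\end{equation}
Moreover $b-\Op\sigma_0\in\Op\Sigma_0^{-1}$, and $b=\omega$, $r=0$ for $|t|\geq T$.
\end{proposition}

\begin{proof}
The Weyl symbol of $a+z$ is $\sigma_0^2$. A $\xi$-derivative changes the type $(j,\mu)$ to $(j,\mu-1)$. A derivative in $t$ or $y$ produces terms of types $(j+1,\mu)$ and $(j+2,\mu-1)$. The terms in the expansion of the commutator with $V$ have types $(j+k+1,\mu-k)$, $k\geq1$.

Hence the formal expansion of the symbol of $r$ consists of terms of types $(j,2-j)$. The term of weight $0$ vanishes. The term of weight $j\geq1$ is $2\sigma_0\sigma_j$ plus an expression in $\sigma_0,\dots,\sigma_{j-1}$, and we define $\sigma_j$ so that it vanishes. The terms left over have weight at least $N+2$, so they are in $\Sigma_0^{-N}$. So are the remainders $R_{N+2}$, by (P1) and Lemma~\ref{lem:decay}. Finally, $\sigma_1=0$, and for $j\geq2$ the symbol $\sigma_j$ vanishes outside the support of $\bA_\eps$.
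\end{proof}

If $(P+z)u=0$, then $u$ and $v=\nabla_tu-ib^\sharp u$ satisfy
\begin{equation}\label{eq:sys}
\nabla_tu=ib^\sharp u+v,\qquad\nabla_tv=-ib^\sharp v+r^\sharp u,
\end{equation}
and conversely. The same holds with $(b^\sharp,r^\sharp)$ replaced by $(-b,r)$.

\subsection{Positivity of the approximate factorization}

\begin{lemma}\label{lem:pos}
Let $N\geq1$. For large $|z|$ we have $\Re b\geq1$. For any $z_*\in\cQ$ there is $e=e^*\in\Op\Sigma_0^{-N-1}$, independent of $z$ and vanishing for $|t|\geq T$, such that $\Re(b+e)\geq c>0$ for $z$ near $z_*$. The constants and the neighbourhood are independent of $\eps$, and \eqref{eq:r} also holds for $b+e$.
\end{lemma}

\begin{proof}
Since $\Re\sigma_0\geq c\lambda$, the first claim follows from (P4). Now take $z_0<|z_*|$ and $z=z_*$. Let $c_0=\frac12\inf_p\Re\sigma_0$ and $\rho_0=(\Re\sigma_0-c_0)^{1/2}$. For a real symbol $\rho\in\rho_0+\Sigma_0^{-1/2}$, define $w$ by
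\[
\Re b=c_0+(\Op\rho)^2+\Op w .
\]
If $\rho=\rho_0$, then $w\in\Sigma_0^0$ by Lemma~\ref{lem:decay}. If $w\in\Sigma_0^{-j}$ with $j\geq0$, then replacing $\rho$ by $\rho+w/(2\rho_0)$ gives a new $w$ in $\Sigma_0^{-j-1}$. We can thus arrange that $w\in\Sigma_0^{-N}$, with $w$ real and zero for $|t|\geq T$.

Put $e=(\Op w)^2/(2c_0)$. Then $\Op w+e\geq-c_0/2$, so $\Re(b+e)\geq c_0/2$ at $z_*$. A positive lower bound persists near $z_*$, because $b'$ is uniformly bounded on $L^2$. Adding $e$ changes $r$ by $i\nabla_te+be+eb+e^2\in\Op\Sigma_0^{-N}$.
\end{proof}

\section{The effective action from the Feynman inverse}\label{sec3}

In this section $\eps$ is fixed, and constants may depend on it.

\subsection{Setup}
We consider families $X(t,z)$, smooth in $t$ on compact intervals and holomorphic in $z$ near a point of $\cQ$. We write $X\in\cA^\mu$ if $X=X^0+X^1$, where:
\begin{itemize}
\item[-] $\p_z^lX^0$ is a $t$-independent Fourier multiplier with symbol in the usual class $S_{1,0}^{\mu-2l}$, for all $l$;
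\item[-] $\p_z^lX^1$ has its symbol in $\jb y^{-k}S_{1,0}^{\mu-2l}$, for all $k,l$.
\end{itemize}
These classes form a filtered algebra. For example, $b\in\cA^1$ with $b^0=\omega$. On $\cA^0$ we define
\[
\tr X=\Tr\p_z^2X^1 .
\]

\begin{lemma}\label{lem:tr}
\begin{enumerate}
\item If $X\in\cA^\mu$ and $Y\in\cA^{-\mu}$, then $\tr[X,Y]=0$. In particular $\p_t\tr X=\tr\nabla_tX$ on $\cA^0$.
\item Let $h\in\cA^1$ satisfy $h-2\omega\in\cA^0$, $h^0=2\omega$ and $\Re h\geq c>0$. Then $h^{-1}\in\cA^{-1}$.
\item If in addition $\nabla_th=i(Xh-hY)+Z$ with $X,Y,Z\in\cA^1$, then
\[
\p_t\tr(h'h^{-1})=\tr\p_z(iX-iY+Zh^{-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $[X^0,Y^0]=0$, the operator $\p_z^2[X,Y]$ is a sum of commutators $[\Op f_1,\Op f_2]$ in which the orders add up to $-4$ and one symbol decays rapidly in $y$. Both products have trace $(2\pi)^{-3}\int f_1f_2$.

(2) The operators $h,h^*:H^1\to L^2$ are elliptic and bounded below, hence invertible. By Beals' theorem \cite{Be}, $h^{-1}\in\Op S^{-1}_{1,0}$. The identities $h^{-1}-(2\omega)^{-1}=-h^{-1}h^1(2\omega)^{-1}$ and $(h^{-1})'=-h^{-1}h'h^{-1}$ give the rest.

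(3) Apply (1) to the commutators in
\begin{align*}
(\nabla_th)h^{-1}&=iX-iY+Zh^{-1}-i[h,Yh^{-1}],\\
\p_z\big((\nabla_th)h^{-1}\big)&=\nabla_t(h'h^{-1})+[h'h^{-1},(\nabla_th)h^{-1}],
\end{align*}
after differentiating the first identity in $z$.
\end{proof}

\subsection{Exact factorization and the Feynman inverse}\label{ss:exact}
Let $U_\inn(t)f$ be the solution of $(P+z)u=0$ with Cauchy data $(f,i\omega f)$ at $t=-T$. Let $U_\out(t)f$ be the solution with data $(f,-i\omega f)$ at $t=T$. We will use the charge identity
\begin{equation}\label{eq:charge}
\p_t\Im(u|\nabla_tu)=\Im(u|(P+z)u)-\Im z\,\|u\|^2 .
\end{equation}

\begin{proposition}\label{prop:exact}
For $z$ near $\cQ$ the operators $U_{\inn/\out}(t)$ are invertible, and
\[
\nabla_t(U_\inn f)=ib_\inn U_\inn f,\qquad\nabla_t(U_\out f)=-ib_\out U_\out f
\]
with $b_{\inn/\out}\in\omega+\cA^0$ and $b_{\inn/\out}^0=\omega$. For $|t|\geq T$, the kernel of $b_{\inn/\out}-\omega$ is a Schwartz function. For $z\in\cQ$ we have $\Re b_{\inn/\out}\geq c(\eps,t,z)>0$.
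\end{proposition}

\begin{proof}
We treat $U_\inn$, the other case being symmetric. Let $\cR_N$ be the space of operators which map $\jb y^kH^s$ to $\jb y^{-k}H^{s+N}$ for all $k,s$. The propagators $W_\pm(t)$ of $\nabla_t\mp ib^\sharp$ from time $-T$ are isomorphisms of all weighted Sobolev spaces, because the symbol of $b^\sharp$ is real modulo order $-1$. The system \eqref{eq:sys} is a bounded perturbation of these two evolutions.

Let $(U_\inn f,\Xi f)$ be its solution with data $(f,0)$ at $-T$. Since $r^\sharp\in\cR_N$, Duhamel's formula gives
\[
\Xi(t)\in\cR_N,\qquad U_\inn(t)\in W_+(t)(1+\cR_N).
\]
Thus $U_\inn(t)$ is Fredholm of index zero on each weighted Sobolev space, and its null space consists of Schwartz functions. For $z\in\cQ$, $t\geq-T$ and $u=U_\inn f$, \eqref{eq:charge} gives
\begin{equation}\label{eq:lower}
\Im(u(t)|\nabla_tu(t))\geq\Re(f|\omega f)\geq c\|f\|^2 .
\end{equation}
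So $U_\inn(t)$ is injective, hence invertible, and this persists for nearby $z$. For $t\leq-T$ we simply have $U_\inn(t)=e^{i\omega(t+T)}$ and $b_\inn=\omega$.

By \eqref{eq:sys}, $b_\inn=b^\sharp-i\Xi U_\inn^{-1}\in b^\sharp+\cR_N$. The left side does not depend on $N$, and each symbol estimate defining $\cA^0$ holds for the remainder once $N$ is large enough. This proves the symbolic statements. Positivity follows from \eqref{eq:lower}, whose left side is $\Re(u|b_\inn u)$.
\end{proof}

The equation $(P+z)u=0$ turns into the Riccati equations
\begin{equation}\label{eq:ric}
\nabla_tb_\inn=-i(b_\inn^2-a-z),\qquad\nabla_tb_\out=i(b_\out^2-a-z).
\end{equation}
By Lemma~\ref{lem:tr}, $g:=(b_\inn+b_\out)^{-1}\in\cA^{-1}$, and \eqref{eq:ric} gives
\begin{equation}\label{eq:g}
\nabla_tg=i(b_\inn g-gb_\out)=i(gb_\inn-b_\out g).
\end{equation}
The kernel
\[
G_z(t,s)=\begin{cases}iU_\out(t)U_\out(s)^{-1}g(s),&t\geq s,\\ iU_\inn(t)U_\inn(s)^{-1}g(s),&t\leq s,\end{cases}
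\]
is continuous, and its $t$-derivative jumps by $1$ at $t=s$. It therefore solves \eqref{eq:bc}. The solution is unique, since $f=0$ forces $(b_\inn+b_\out)u=0$. In particular $G_z(t,t)=ig(t)$ and $\Theta=-\int_\R\tr g\,dt$.

For $u=G_zf$ we have $\mp\Im(u|\nabla_tu)\geq0$ when $\pm t\gg0$. Integrating \eqref{eq:charge}, we get
\begin{equation}\label{eq:L2}
\|G_zf\|_{L^2(\R^4)}\leq|\Im z|^{-1}\|f\|_{L^2(\R^4)},\qquad\Im z<0 .
\end{equation}

\subsection{Trace formulas}

\begin{proposition}\label{prop:trace}
The integral \eqref{eq:Theta} converges, and with $h_1=b_\inn(T)+\omega$,
\begin{equation}\label{eq:tr1}
\Theta=-\int_{-T}^T\tr b_\inn'\,dt+i\tr(h_1'h_1^{-1}).
\end{equation}
In particular $\Theta$ extends holomorphically near $\cQ$. If $b$ is one of the operators $b$, $b+e$ with positive real part given by Lemma~\ref{lem:pos}, with $N\geq4$ and remainder $r$, then
\begin{equation}\label{eq:tr2}
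\Theta=-\int_{-T}^T\Tr\p_z^3(b-\omega)\,dt+\p_z^3\int_{-T}^T\Tr\big(r(b_\inn+b)^{-1}\big)dt .
\end{equation}
\end{proposition}

\begin{proof}
For $\pm t\geq T$, \eqref{eq:g} reads $\p_tg=\pm i(1-g\omega-\omega g)$. Hence
\[
g(t)-(2\omega)^{-1}=e^{-i\omega(|t|-T)}K_\pm e^{-i\omega(|t|-T)},\qquad K_\pm=g(\pm T)-(2\omega)^{-1}.
\]
The kernel of $K_\pm$ is a Schwartz function, and $\Im\omega(\xi)\leq-c\jb\xi^{-1}$ when $\Im z<0$. Computing the trace in Fourier variables, we see that $\tr g$ is integrable. Since $\omega'=(2\omega)^{-1}$,
\begin{equation}\label{eq:tail}
\int_{\pm t\geq T}\tr g\,dt=-i\p_z^2\Tr(K_\pm\omega')=-i\tr\big(g(\pm T)\omega'\big).
\end{equation}

Next, \eqref{eq:ric} gives $\nabla_tb_\inn'=-i(b_\inn'b_\inn+b_\inn b_\inn'-1)$. Together with \eqref{eq:g}, this yields
\[
\nabla_t(gb_\inn')=i[b_\inn,gb_\inn']-ib_\inn'+ig .
\]
Therefore $\tr g=\tr b_\inn'-i\p_t\tr(gb_\inn')$. We integrate over $[-T,T]$ and add \eqref{eq:tail}. The terms at $-T$ cancel because $b_\inn(-T)=\omega$. Those at $T$ add up to $-i\tr(h_1^{-1}h_1')$ because $g(T)=h_1^{-1}$. This proves \eqref{eq:tr1}.

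Finally let $h=b_\inn+b$, so that $h(-T)=2\omega$ and $h(T)=h_1$. By \eqref{eq:r} and \eqref{eq:ric}, $\nabla_th=i(bh-hb_\inn)-ir$. Lemma~\ref{lem:tr} gives
\[
\tr(h_1'h_1^{-1})=i\int_{-T}^T\tr\p_z(b-b_\inn-rh^{-1})\,dt .
\]
Inserting this in \eqref{eq:tr1} gives \eqref{eq:tr2}.
\end{proof}

\subsection{Vacuum persistence}

\begin{proposition}\label{prop:vac}
For $z>0$ we have $2\Im\Theta=-\p_z^3\log p_0$. Moreover $p_0(z)\to1$ as $z\to+\infty$.
\end{proposition}

\begin{proof}
Near the positive axis, $h=b_\inn+b_\inn^\sharp$ satisfies $\nabla_th=i(b_\inn^\sharp h-hb_\inn)$. With $h_2=h(T)$, Lemma~\ref{lem:tr} gives, for real $z$,
\[
\tr(h_2'h_2^{-1})=2\Im\int_{-T}^T\tr b_\inn'\,dt .
\]
The kernel of $h_j-2\omega$ is a Schwartz function for $j=1,2$. So the Fredholm determinant $d_j=\det(h_j(2\omega)^{-1})$ exists, and $\tr(h_j'h_j^{-1})=\p_z^3\log d_j$. By \eqref{eq:tr1},
\[
2\Im\Theta=\p_z^3\log(|d_1|^2/d_2).
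\]

Up to unitary factors, the Bogoliubov coefficients are
\[
\alpha=(2\omega)^{-1/2}h_1U_\inn(T)(2\omega)^{-1/2},\qquad\beta=(2\omega)^{-1/2}\Xi(T)(2\omega)^{-1/2},
\]
with $\Xi$ as in the proof of Prop.~\ref{prop:exact}. By \eqref{eq:charge}, $U_\inn(T)^*h_2U_\inn(T)=2\omega$. Hence
\[
\alpha\alpha^*=(2\omega)^{-1/2}h_1h_2^{-1}h_1^*(2\omega)^{-1/2},
\]
and $p_0^{-1}=\det(\alpha\alpha^*)=|d_1|^2/d_2$. This proves the first claim.

For real $z\geq1$ the operators $\Im b^\sharp$ and $r^\sharp$ are bounded on $L^2$ uniformly in $z$. So are $W_\pm(t)^{\pm1}$ and $U_\inn(t)$ for $|t|\leq T$. By Duhamel's formula and (P3), the trace norm of $\Xi(T)$ is $O(z^{(3-N)/2})$ for $N\geq4$. Thus $p_0\to1$.
\end{proof}

\section{The limit of slow variation}\label{sec4}

From now on all constants are independent of $\eps$. We write $\Theta_\eps$ for the function \eqref{eq:Theta} associated with $\bA_\eps$.

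\subsection{Uniform bounds up to the real axis}

\begin{proposition}\label{prop:unif}
There are a constant $\kappa$ and polynomials $\kappa_j(\eps)$ with the following property. For every $N\geq4$ and all sufficiently large $z\in\cQ$,
\begin{equation}\label{eq:rep}
\eps^4\Theta_\eps(z)=\kappa z^{-3}+\p_z^3\Big(\sum_{j=5}^{N+1}\kappa_j(\eps)z^{2-j/2}+Y_\eps(z)\Big),
\end{equation}
where $Y_\eps$ is holomorphic and $|Y_\eps(z)|\leq C_N|z|^{(3-N)/2}$. Every $z_*\in\cQ$ has a neighbourhood in $\cQ$ on which \eqref{eq:rep} holds with some uniformly bounded holomorphic functions $Y_\eps$.
\end{proposition}

\begin{proof}
We use \eqref{eq:tr2} and set $Y_\eps=\eps^4\int_{-T}^T\Tr(r(b_\inn+b)^{-1})dt$. Since $\Re b_\inn\geq0$, Lemma~\ref{lem:pos} gives $\|(b_\inn+b)^{-1}\|\leq C$. By (P3), $r(t)$ has trace norm at most $C\eps^{-3}|z|^{(3-N)/2}$. As $T=T_0/\eps$, the bounds on $Y_\eps$ follow.

We compute the first term of \eqref{eq:tr2} by integrating the symbol. The operator $e$ does not depend on $z$. The contribution of $\sigma_0$ cancels that of $\omega$, by a translation in $\xi$. For $j\geq2$, homogeneity shows that $\int\p_z^3\sigma_j\,d\xi$ is $z^{-1-j/2}$ times a combination of monomials of weight $j$.

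A monomial of weight $j$ with $n$ factors has space-time integral equal to a constant times $\eps^{j-2n-4}$. The constant is zero if $n=1$, since the monomial is then a derivative. For $j\leq4$ only the case $j=4$, $n=2$ is left, and it gives the term $\kappa z^{-3}$. For $j\geq5$, $z^{-1-j/2}$ is a multiple of $\p_z^3z^{2-j/2}$.
\end{proof}

\subsection{Estimates for large complex mass}
We take $N=7$ in Prop.~\ref{prop:fact} and set
\[
M=\lambda^3\jb{\eps y}^2,\qquad\cS=\{z:\ |z|>z_1,\ |\arg z+\pi/4|<\pi/8\}.
\]

\begin{proposition}\label{prop:sector}
If $z_1$ is large enough, the following hold uniformly for $z\in\cS$ and $|t|,|s|\leq2T$.
\begin{enumerate}
\item $b_\inn-b^\sharp$ and $b_\out-b$ are bounded from $H(1/M)$ to $H(M)$.
\item $\|G_z(t,s)\|_{B(L^2)}\leq C|z|^{-1/2}$ for $|t-s|\leq2$.
\item $g=\Op q+K$, where $K:H(1/M)\to H(M)$ is bounded, both terms are holomorphic in $z$, and $\p_z^l(q-(2\sigma_0)^{-1})\in\Sigma_0^{-2-2l}$ vanishes for $|t|\geq T$.
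\end{enumerate}
\end{proposition}

\begin{proof}
(1) On $\cS$ the symbol $-\Im\sigma_0/|z|=|\Im z|/(2|z|\Re\sigma_0)$ belongs to $\Sigma^{-1}$ and is at least $c\lambda^{-1}$. Let $M_1=M^{\pm1}$ and $X=\Op(M_1^2)$. We have $\p_{t,y}M_1^2\in\eps S(M_1^2)+S(M_1^2/\lambda)$ and $\p_y\sigma_0\in\Sigma^0$. So by (P1) and Lemma~\ref{lem:decay}, the symbol of
\[
\nabla_tX\pm i\big((b^\sharp)^*X-Xb^\sharp\big)
\]
equals $\pm2M_1^2\Im\sigma_0$ modulo $\eps S(M_1^2)+|z|^{1/2}S(M_1^2/\lambda)$.

Let $(u,v)$ solve \eqref{eq:sys} with Schwartz data $(f,0)$ at $-T$, and put
\[
\Phi(t)=e^{C_0\eps t}(u|\Op(M^{-2})u)-e^{-C_0\eps t}(v|\Op(M^2)v).
\]
By (P4), for large $C_0$ the derivatives of the exponentials absorb the errors in $\eps S(M_1^2)$. The exponentials are bounded above and below for $|t|\leq2T$. Write $n_u=\|u\|_{\lambda^{-1/2}/M}$ and $n_v=\|v\|_{\lambda^{-1/2}M}$. By (P2), and since $r^\sharp\in\Op S(\lambda^{-1}M^{-2})$, the coupling terms satisfy
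\[
|(u|\Op(M^{-2})v)|+|(v|\Op(M^2)r^\sharp u)|\leq Cn_un_v .
\]
Using (P4) for the main terms, we obtain
\[
\p_t\Phi\geq(c|z|-C|z|^{1/2})(n_u^2+n_v^2)-Cn_un_v\geq0
\]
if $z_1$ is large. Since $\Phi(-T)\geq0$, it follows that $\|v(t)\|_M\leq C\|u(t)\|_{1/M}$ for $t\geq-T$. Here $v=i(b_\inn-b^\sharp)u$, and $u(t)$ is an arbitrary Schwartz function. For $t\leq-T$ we have $b_\inn=b^\sharp$. The proof for $b_\out$ is the same with time reversed.

(2) By (1) and (P4), $\Re(b_\inn+b_\out)\geq c|z|^{1/2}$ and $\Im b_{\inn/\out}\leq C$. The first bound gives $\|g\|\leq C|z|^{-1/2}$. The second bounds $U_\out(t)U_\out(s)^{-1}$ for $t\geq s$ and $U_\inn(t)U_\inn(s)^{-1}$ for $t\leq s$ by $e^{C|t-s|}$.

(3) By Lemma~\ref{lem:decay}, $\Op((2\sigma_0)^{-1})$ inverts $b+b^\sharp$ on both sides modulo $\Op\Sigma_0^{-1}$. A finite Neumann series gives a symbol $q$ as stated, such that $\Op q$ is a two-sided inverse modulo $\Op\Sigma_0^{-6}$. By (1),
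\[
(b_\inn+b_\out)\Op q=1+S_1,\qquad\Op q\,(b_\inn+b_\out)=1+S_2,
\]
with $S_1,S_2$ bounded from $H(1/M)$ to $H(M)$. Then $K=-(\Op q)S_1+S_2gS_1$ has the same property.
\end{proof}

\subsection{Reduction to constant fields}
Let $P_\lin$ be the operator $P$ for a linear potential. It is the Weyl quantization of a real quadratic form, so it is essentially selfadjoint on the Schwartz space. The next lemma is Schwinger's proper time computation \cite{Sch}. A proof is given in Subsect.~\ref{app2}.

\begin{lemma}\label{lem:const}
For $z\in\cS$, the kernel of $i\p_z^2(P_\lin+z)^{-1}$ is continuous near the diagonal of $\R^4\times\R^4$. On the diagonal it equals
\[
\vartheta(E,B;z)=-\frac1{16\pi^2}\int_0^{e^{i\pi/4}\infty}e^{-\tau z}J(\tau)\,d\tau .
\]
\end{lemma}

\begin{proposition}\label{prop:lim}
Let $\ell=\{z:\ \arg z=-\pi/4,\ |z|\geq2z_1\}$, with $z_1$ large. There is $\nu>0$ such that, uniformly on $\ell$,
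\[
\eps^4\Theta_\eps(z)=S'''(z)-\frac1{48\pi^2z^3}\int_{\R^4}(|E|^2-|B|^2)\,dx+O(\eps^\nu).
\]
\end{proposition}

\begin{proof}
Throughout, $z$-derivatives are estimated by Cauchy's formula on unit discs contained in $\cS$.

\emph{Step 1.} We first localize the integral. By Prop.~\ref{prop:sector}, the operators $K_\pm$ in \eqref{eq:tail} are bounded from $H(1/M)$ to $H(M)$. At $t=\pm T$ the embedding $H(M)\subset L^2$ has Hilbert--Schmidt norm $O(\eps^{-3/2})$. So the times $|t|\geq T$ contribute $O(\eps^{-3})$ to $\Theta_\eps$.

Let $k_\eps(t,y)$ be the value at $(y,y)$ of the kernel of $-\p_z^2g(t)$, and let $k^0=-(16\pi^2z)^{-1}=\vartheta(0,0;z)$ be its value for $\bA=0$. Then
\begin{equation}\label{eq:int}
\eps^4\Theta_\eps=\int_{|t|\leq T_0}\big(k_\eps(x/\eps)-k^0\big)dx+O(\eps).
\end{equation}
The term $(2\sigma_0)^{-1}$ of $q$ contributes exactly $k^0$ to $k_\eps$. We estimate the rest of $q$ by integrating in $\xi$, and $K$ by (P5) and the Sobolev embedding. This gives
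\begin{equation}\label{eq:dom}
|k_\eps(x/\eps)-k^0|\leq C\jb y^{-4},\qquad|t|\leq T_0 .
\end{equation}

\emph{Step 2.} We express $k_\eps$ through matrix elements of $G_z$. Fix $x_0=(t_0,y_0)$ with $|t_0|\leq T_0$. Move the origin to $x_0/\eps$ and remove the constant $\eps^{-1}\bA(x_0)$ by a linear gauge transformation. The potential becomes
\begin{equation}\label{eq:pot}
\eps^{-1}\big(\bA(x_0+\eps x)-\bA(x_0)\big),
\end{equation}
and the number $k_\eps(x_0/\eps)$ is unchanged. All estimates below are uniform in $x_0$.

For $0<\delta\leq1$ let $f(t,y)=\varphi(t)\psi(y)$, where $\varphi$ and $\psi$ are nonnegative mollifiers of integral one at the scales $\delta^5$ and $\delta$. By Prop.~\ref{prop:sector} and (P5), $\p_z^2g(0)$ is uniformly bounded from $H^{-2}_{\rm comp}$ to $H^2_{\rm loc}$. Its kernel is therefore uniformly H\"older continuous of order $\frac12$ near the origin, and
\[
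-(\psi|\p_z^2g(0)\psi)=k_\eps(x_0/\eps)+O(\delta^{1/2}).
\]

Let $|t|,|s|\leq1$. By (P4) applied to $\lambda^2$, we have $\|\psi\|_\lambda\leq C|z|^{1/2}\|\psi\|_{H^1}$. Hence $V$, $b_{\inn/\out}$ and their adjoints map $\psi$ to vectors of norm at most $C|z|^{1/2}\|\psi\|_{H^1}$. We now use \eqref{eq:g}, the first order equations satisfied by $G_z(t,s)$ for $t\neq s$, and Prop.~\ref{prop:sector}~(2). They give
\[
|(\psi|G_z(t,s)\psi)-i(\psi|g(0)\psi)|\leq C(|t|+|s|)\|\psi\|_{H^1}\|\psi\|_{L^2}.
\]
This is $O(\delta)$ for $t,s\in\operatorname{supp}\varphi$. Thus
\begin{equation}\label{eq:moll}
i\p_z^2(f|G_zf)=k_\eps(x_0/\eps)+O(\delta^{1/2}).
\end{equation}

\emph{Step 3.} Let $P_\lin$ correspond to the linear part $d\bA(x_0)x$ of \eqref{eq:pot}. Let $\cH$ be the space of functions $w$ such that $x^\gamma\p^{\gamma'}w\in L^2(\R^4)$ for $|\gamma|+|\gamma'|\leq3$. By Taylor's formula, $P-P_\lin:\cH\to L^2$ has norm $O(\eps)$.

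Conjugation by $e^{isP_\lin}$ transforms $(x,-i\p)$ by a linear flow with bounded generator. So $e^{isP_\lin}$ has norm at most $Ce^{C|s|}$ on $\cH$. If $z_1$ is large, $w=(P_\lin+\bar z)^{-1}f$ therefore satisfies $\|w\|_\cH\leq C\|f\|_\cH$. Since $C_{\rm c}^\infty$ is dense in $\cH$, we can test the equation $(P+z)G_zf=f$ against $w$. We find
\[
(f|(P_\lin+z)^{-1}f)-(f|G_zf)=((P-P_\lin)w|G_zf).
\]
By \eqref{eq:L2}, the right side is $O(\eps\|f\|_\cH\|f\|_{L^2})=O(\eps\delta^{-23})$. Set $I_\delta=i\p_z^2(f|(P_\lin+z)^{-1}f)$, which does not depend on $\eps$. Then \eqref{eq:moll} gives
\[
|k_\eps(x_0/\eps)-I_\delta|\leq C(\delta^{1/2}+\eps\delta^{-23}).
\]
Using this for two values $\delta'<\delta$ and letting $\eps\to0$, we get $|I_\delta-I_{\delta'}|\leq C\delta^{1/2}$. By Lemma~\ref{lem:const}, $I_{\delta'}\to\vartheta(E(x_0),B(x_0);z)$ as $\delta'\to0$. The choice $\delta=\eps^{1/24}$ now yields
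\[
k_\eps(x_0/\eps)=\vartheta(E(x_0),B(x_0);z)+O(\eps^{1/48}).
\]

\emph{Step 4.} Combining this with \eqref{eq:int} and \eqref{eq:dom}, we obtain
\[
\eps^4\Theta_\eps=\int_{\R^4}\big(\vartheta(E(x),B(x);z)-k^0\big)dx+O(\eps^{1/192}).
\]
By \eqref{eq:L}, the integrand equals $L'''-(|E|^2-|B|^2)/(48\pi^2z^3)$.
\end{proof}

\subsection{Proofs of the main results}
On the contour in \eqref{eq:L}, the expression in parentheses is $O(|\tau|^4(|E|+|B|)^4)$. Hence $S$ is holomorphic near $\cQ$, and $S^{(l)}(z)=O(|z|^{-2-l})$ on $\cQ$.

\begin{proof}[Proof of Thm.~\ref{thm:1}]
By \eqref{eq:rep} and Cauchy's estimates on discs of radius $c|z|$,
\begin{equation}\label{eq:big}
\eps^4\Theta_\eps(z)=\kappa z^{-3}+O(|z|^{-7/2})\quad\text{on }\ell,
\end{equation}
uniformly in $\eps$. We compare this with Prop.~\ref{prop:lim}, letting first $\eps\to0$ and then $z\to\infty$. This gives
\[
\kappa=-\frac1{48\pi^2}\int_{\R^4}(|E|^2-|B|^2)\,dx .
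\]
The counterterm in Def.~\ref{def:G} therefore cancels the first term of \eqref{eq:rep} exactly, for every $\eps$. So for large $z\in\cQ$ the function $\Gamma_\eps$ defined by
\begin{equation}\label{eq:Gamma}
\eps^4\Gamma_\eps(z)=\sum_{j=5}^{N+1}\kappa_j(\eps)z^{2-j/2}+Y_\eps(z)
\end{equation}
has the required third derivative and tends to zero at infinity. It extends holomorphically near $\cQ$ because $\Theta_\eps$ does.

The counterterm is real for $z>0$. By Prop.~\ref{prop:vac}, $2\Im\Gamma_\eps+\log p_0$ is thus a polynomial on $(0,\infty)$ which tends to zero at infinity, so it vanishes. The theorem is the case $\eps=1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:2}]
Set $\phi_\eps=\eps^4\Gamma_\eps-S$.

\emph{Proof of (1).} We first show that the family $\phi_\eps$ is locally bounded on $\cQ$. For large $z$ this follows from \eqref{eq:Gamma}. By Prop.~\ref{prop:unif}, every point of $\cQ$ has a neighbourhood in $\cQ$ on which $\phi_\eps$ is a uniformly bounded function plus a polynomial of degree at most two. If $\phi_\eps$ is bounded on some open subset of that neighbourhood, the coefficients of the polynomial are bounded. The claim follows because $\cQ$ is connected.

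On $\ell$, Prop.~\ref{prop:lim} and \eqref{eq:big} give
\[
|\phi_\eps'''|\leq C\min(\eps^\nu,|z|^{-7/2})\leq C\eps^{\nu/14}|z|^{-13/4}.
\]
By \eqref{eq:Gamma}, $\phi_\eps$, $\phi_\eps'$ and $\phi_\eps''$ vanish at infinity on $\ell$. Three integrations give $|\phi_\eps|\leq C\eps^{\nu/14}$ on $\ell$.

Choose an open rectangle $D$ with $\overline D\subset\cQ$ and upper side on the real axis, such that $\mathcal K\subset\overline D$ stays away from the other three sides. We take $D$ large enough to contain a closed segment $\ell_0\subset\ell$ disjoint from $\mathcal K$. Let $\varpi(z)$ be the harmonic measure of $\ell_0$ in $D\setminus\ell_0$. The two-constants theorem, that is, the maximum principle for $\log|\phi_\eps|$, gives
\[
|\phi_\eps(z)|\leq C\eps^{\nu\varpi(z)/14}.
\]
By Hopf's lemma, $\varpi(z)\geq c|\Im z|$ on $\mathcal K$. This proves (1).

\emph{Proof of (2).} By Cauchy's theorem we may replace $I$ by the lower semicircle with diameter $I$. If $R$ is its radius, (1) bounds the integral by
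\[
C\int_0^\pi\eps^{cR\sin\theta}R\,d\theta\leq\frac{C\pi}{c|\log\eps|}.
\]

\emph{Proof of (3).} For large $z$ with $\Im z<0$, let $\eps\to0$ in \eqref{eq:Gamma}. By (1),
\[
\Big|S(z)-\sum_{j=5}^{N+1}\kappa_j(0)z^{2-j/2}\Big|\leq C_N|z|^{(3-N)/2},
\]
and this extends to real $z$ by continuity. Since $\kappa_j(\eps)-\kappa_j(0)=O(\eps)$, \eqref{eq:Gamma} gives $|\phi_\eps(m^2)|\leq C_N(\eps m^{-1}+m^{3-N})$ for large $m$, with $N$ arbitrary. For the remaining $m\geq1$ we use the boundedness of $\phi_\eps$.
\end{proof}

\appendix
\section{}\label{app}

\subsection{Proof of Lemma \ref{lem:decay}}\label{app1}
(1) For $|\eps y|\leq T_0$ the required estimates follow from (P1). For $|\eps y|>T_0$ we have $A=0$, so there they coincide with the estimates of the calculus for $\bA=0$.

Let $\theta\in C_{\rm c}^\infty(\R^3)$ equal $1$ on $\{|y|\leq T_0\}$, and put $\theta_\eps=\theta(\eps y)$. Since $\theta_\eps f_j\in\Sigma_0^{\mu_j}$ and $R_k$ is bilinear, we may replace $f_j(p)$ by
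\[
(1-\theta_\eps)f_j(p)=(1-\theta_\eps)f_j(\xi).
\]
By the same argument in the calculus for $\bA=0$, we may then replace these symbols by $f_j(\xi)$. But $R_k(f_1(\xi),f_2(\xi))=0$.

(2) The expression is unchanged if we subtract $V(t,y_0)$ from $V$. For every $n\geq0$, the function $\jb{\eps y_0}^n(V-V(t,y_0))$ is bounded in $S(\jb{y-y_0}^{n+1})$, uniformly in $y_0$. For $|\eps y_0|\leq2T_0$ this holds because the derivatives of $V$ are bounded. For $|\eps y_0|>2T_0$ we use in addition that $V(t,y_0)=0$ and that $|y-y_0|\geq|y_0|/2$ on the support of $V$. It remains to apply (P1) and to evaluate the resulting symbol estimates at $y=y_0$. \qed

\subsection{Proof of Lemma \ref{lem:const}}\label{app2}
By the spectral theorem,
\begin{equation}\label{eq:proper}
i\p_z^2(P_\lin+z)^{-1}=\int_0^\infty s^2e^{-isz}e^{-isP_\lin}\,ds .
\end{equation}
For small $s>0$ the kernel of $e^{-isP_\lin}$ is given by the Mehler formula of \cite{Sch}. Up to an $s$-independent smooth phase factor equal to $1$ on the diagonal, it is
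\begin{equation}\label{eq:mehler}
-i(4\pi s)^{-2}J(is)\exp\Big(\frac i4\,w\cdot F\coth(sF)\,w\Big),\qquad w=x-x' .
\end{equation}
Here $F$ is the field tensor, viewed as an endomorphism, and the product has signature $(-,+,+,+)$.

We claim that for small $w$ the contour in \eqref{eq:proper} can be replaced by $[0,s_0]$ followed by the ray $s_0+e^{-i\pi/4}\R_+$, with $s_0>0$ small. The factor $e^{-isz}$ decays exponentially in the region between the two contours.

If $\cE=\cB=0$, then $F^3=0$ and $J=1$. Formula \eqref{eq:mehler} holds for all $s>0$, with $F\coth(sF)=s^{-1}+sF^2/3$. The kernel is holomorphic and $O(e^{C|s||w|^2})$ for $\Re s\geq s_0$, which proves the claim in this case.

Otherwise, after a Lorentz transformation and a change of gauge, $E$ and $B$ are parallel to the $y_3$-axis. Then $P_\lin=P_\parallel+P_\perp$, where the two terms act in $(t,y_3)$ and $(y_1,y_2)$ respectively. Up to a phase factor, the kernel of $e^{-isP_\parallel}$ is
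\[
\frac{\cE}{4\pi\sinh s\cE}\exp\Big(\frac i4\,\cE\coth(s\cE)(w_3^2-w_0^2)\Big)
\]
for all $s>0$. It is holomorphic and bounded for $\Re s\geq s_0$ and bounded $w$. Since $P_\perp\geq0$, the operators $e^{-isP_\perp}$ are contractions, strongly continuous for $\Im s\leq0$ and holomorphic for $\Im s<0$. There they are given by the analytically continued Mehler kernel. Testing against product functions proves the claim in this case too.

On the new contour, \eqref{eq:mehler} multiplied by $s^2e^{-isz}$ has an integrable bound, uniformly for small $w$. On $[0,s_0]$ this is because the exponent is purely imaginary. So the kernel of \eqref{eq:proper} is continuous near the diagonal. On the diagonal it equals $-i(16\pi^2)^{-1}\int e^{-isz}J(is)\,ds$. We move the contour to $e^{-i\pi/4}\R_+$ and substitute $\tau=is$ to obtain $\vartheta$. \qed

\end{document}
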